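\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Jcan}{\mathcal{J}^{\mathrm{can}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Canonical lifts of Jacobians in characteristic $2$}
\author{Claude}
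\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Dwork and Ogus showed that in odd characteristic the Serre--Tate canonical
lift of the Jacobian of a general curve of genus $g\geq 4$ is not a Jacobian. We prove
this in characteristic two, and show that for $g\geq 14$ it holds for \emph{every}
ordinary curve. Unless the curve is hyperelliptic or bielliptic, the obstruction already
appears modulo $4$. It follows that no complex Jacobian of dimension at least $14$ has
complex multiplication by the maximal order of a CM field in which $2$ splits completely.
\end{abstract}

\maketitle

\section{Introduction}

An ordinary principally polarized abelian variety in characteristic $p$ has a canonical
lift to the Witt vectors, by a theorem of Serre and Tate. Katz asked whether the
canonical lift of a Jacobian is again a Jacobian; see \cite[p.~138]{Katz} and the problem
stated at the beginning of \cite{OSe}. Oort and Sekiguchi \cite{OSe} found
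counterexamples for $p\geq 5$. Dwork and Ogus \cite{DO} proved that for odd $p$ the answer
is negative for a general curve of genus $g\geq 4$, even modulo $p^2$. Their obstruction
was later computed on certain families of cyclic covers of the line by de Jong and Noot
\cite{dJN} and by Moonen \cite{Moonen}. The theorems of \cite{DO,OSe} leave out $p=2$,
and they do not say whether there are special curves of large genus for which the answer
is positive. We settle both points in characteristic $2$.

Throughout, $k$ is an algebraically closed field of characteristic $2$, $W$ is its ring of
Witt vectors, and $F=W[1/2]$. Curves are smooth, projective and geometrically connected
unless we say otherwise. For an ordinary curve $X/k$ with Jacobian $J$, we write $\Jcan/W$
for the canonical lift of $J$ with its principal polarization. We say that
\begin{itemize}
\item $\Jcan$ \emph{is a Jacobian} if $\Jcan\otimes\overline F$ is isomorphic, as a
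polarized abelian variety, to the Jacobian of a curve over $\overline F$,
\item $\Jcan$ \emph{is a Jacobian modulo $4$} if $\Jcan\otimes W/4$ is isomorphic, as a
deformation of $J$, to the Jacobian of a lift of $X$ to $W/4$.
\end{itemize}

\begin{theorem}\label{main}
Let $X/k$ be an ordinary curve of genus $g\geq 11$, $g\neq 13$. Then $\Jcan$ is not a
Jacobian.
\end{theorem}

\noindent The main step is the following result.

\begin{theorem}\label{mod4}
Let $X/k$ be an ordinary curve of genus $g\geq 11$, $g\neq 13$. If $\Jcan$ is a Jacobian
modulo $4$, then $X$ is hyperelliptic or bielliptic.
\end{theorem}

\noindent Some exception is needed here: the canonical lift of every ordinary hyperelliptic
Jacobian \emph{is} a Jacobian modulo $4$ (Remark~\ref{hypremark}). Theorem~\ref{mod4} is
proved in Sections~\ref{secfrob} and~\ref{secmod4}. The two remaining families require a
different argument, which works modulo $8$ and occupies Sections~\ref{sectorsion}
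and~\ref{secdouble}. Along the way we obtain the theorem of Dwork and Ogus for $p=2$, and a
statement on $2$-torsion in which ordinarity is not assumed.

\begin{corollary}\label{general}
Let $X/k$ be a general curve of genus $g\geq 4$. Then $\Jcan$ is neither a Jacobian nor a
Jacobian modulo $4$.
\end{corollary}

\begin{corollary}\label{torsion}
Let $C/F$ be a curve of genus $g\geq 11$, $g\neq 13$, with good reduction. If all
$2$-torsion points of $\Jac(C)$ are $F$-rational, then the reduction of $C$ is
hyperelliptic or bielliptic.
\end{corollary}

Theorem~\ref{main} also has a consequence in characteristic zero. A conjecture of Coleman
predicts that in each large genus only finitely many Jacobians have complex multiplication,
and a proof for $g\geq 1000$ has been announced by Chen \cite{Chen}. Under a condition at
the prime $2$ we find that there are none.

\begin{corollary}\label{cm}
Let $g\geq 11$, $g\neq 13$, and let $N$ be a product of CM fields of total degree $2g$. Let
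$\mathcal A/\overline\QQ$ be a $g$-dimensional abelian variety with
$\mathcal O_N\otimes\ZZ_{(2)}\subset\End(\mathcal A)\otimes\ZZ_{(2)}$. Suppose that $2$
splits completely in $N$, or more generally that $\mathcal A$ has ordinary reduction at
some place above $2$. Then $\mathcal A$ is not isomorphic to a Jacobian.
\end{corollary}

\noindent For example, let $E$ be an elliptic curve with complex multiplication by
$\ZZ[\frac{1+\sqrt{-7}}2]$. Then $E^3$ is the Jacobian of the Klein quartic, but for
$g\geq 14$ no Jacobian admits an isogeny of odd degree to $E^g$.

Characteristic $2$ enters as follows. The locally exact differentials form a vector bundle
of rank $p-1$ on the Frobenius twist of $X$; for $p=2$ this is Mumford's canonical theta
characteristic \cite[p.~191]{Mumford}. Given a pencil of degree $d$, a lift of Frobenius
produces many sections of the twist of this bundle by the pencil, and their number is
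restrictive when $d<(2g+2)/(p+1)$. Only for $p=2$ does every curve of large genus carry
such a pencil. We do not determine the curves of genus $g\leq 10$ or $g=13$ for which
$\Jcan$ is a Jacobian.

\section{Functions from Frobenius lifts}\label{secfrob}

Let $X/k$ be an ordinary curve of genus $g\geq 2$, let $\Omega$ be its sheaf of
differentials, and put $V=H^0(X,\Omega)$. We write $L(D)=H^0(X,\mathcal O(D))$. The
Cartier operator $\Car\colon\Omega\to\Omega$ is additive and satisfies
\[ \Car(f^2\omega)=f\,\Car(\omega),\qquad \Car(df)=0,\qquad \Car(f\,df)=df. \]
Since $X$ is ordinary, it is bijective on $V$.

Our reference for canonical lifts is \cite{Katz}. Their formation commutes with products
and duals, and homomorphisms between ordinary abelian varieties lift uniquely to the
canonical lifts. In particular the absolute Frobenius of $J$ lifts to an endomorphism $\Phi$
of the scheme $\Jcan$, semilinear for the Frobenius of $W$.

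\begin{lemma}\label{descent}
Suppose that $X$ is not hyperelliptic and that $\Jcan$ is a Jacobian. Then $\Jcan$ is the
Jacobian of a lift $\cX/W$ of $X$, and every automorphism of $X$ lifts to $\cX$.
\end{lemma}

\begin{proof}
Over the ring of integers $W'$ of a finite extension of $F$, the abelian scheme $\Jcan$ is
the Jacobian of a stable curve. Its special fiber is of compact type. It is smooth because
$J$ is indecomposable as a polarized abelian variety, and it is isomorphic to $X$ by
Torelli's theorem. After a change of sign if necessary, $\Jcan\otimes W'$ is therefore the
Jacobian of a deformation of $X$.

The map from the deformation space of $X$ over $W$ to that of $J$ is a closed immersion.
Indeed, its differential is dual to $V\otimes V\to H^0(X,\Omega^{2})$, which is onto by Max
Noether's theorem; see \cite{OSt}. Since $W\to W'$ is injective, the point $\Jcan$ lies in
this closed subspace already over $W$. This gives $\cX$. Twisting the deformation $\cX$ by
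an automorphism of $X$ does not change its image $\Jcan$, and hence does not change $\cX$.
\end{proof}

The next lemma is the standard comparison of Frobenius lifts modulo $p^2$; compare
\cite{Raynaud,DO,DI}.

\begin{lemma}\label{cocycle}
Suppose that $\Jcan$ is a Jacobian modulo $4$, and let $(X_i)$ be an affine open cover of
$X$. There exist $\mathcal O$-linear maps $\xi_{ij}\colon\Omega^2\to\mathcal O$ on
$X_i\cap X_j$ forming a cocycle, $\mathcal O$-linear maps $\zeta_i\colon\Omega^2\to\Omega$
on $X_i$, and Frobenius-semilinear maps $h_i\colon V\to\mathcal O(X_i)$ and
$V\to V\colon\omega\mapsto\omega^\sharp$, such that for all $\omega\in V$
\begin{equation}\label{hrel}
h_i(\omega)-h_j(\omega)=\xi_{ij}(\omega^2),\qquad
dh_i(\omega)=\zeta_i(\omega^2)-\omega^\sharp,\qquad \Car(\omega^\sharp)=\omega.
\end{equation}
\end{lemma}

\begin{proof}
Work over $W/4$. Let $\cX$ be the given lift and let $a\colon\cX\to\Jcan$ be an
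Abel--Jacobi map, by which we identify $V$ with the space of global $1$-forms on $J$. Choose
a lift $\varphi_i$ of Frobenius on the open subscheme of $\cX$ supported on $X_i$. Then
\[ \varphi_i^*f-\varphi_j^*f=2\,\xi_{ij}((df)^2),\qquad
\varphi_i^*\omega=2\,\zeta_i(\omega^2) \]
define $\xi_{ij}$ and $\zeta_i$. If $\varphi_i^*f=f^2+2r$, then
$\zeta_i((df)^2)=f\,df+dr$. Hence $\Car(\zeta_i(\omega^2))=\omega$.

The maps $a\varphi_i$ and $\Phi a$ agree modulo $2$. So on functions
$(a\varphi_i)^*-(\Phi a)^*=2D_i$, where $D_i$ is a derivation with respect to
$f\mapsto(a^*f)^2$. For $\omega\in V$, written locally on $J$ as $\sum f_l\,dg_l$, put
$h_i(\omega)=\sum(a^*f_l)^2D_i(g_l)$. The first identity follows. Now lift $\omega$ to a
global form $\tilde\omega$ on $\Jcan$. Then $\Phi^*\tilde\omega=2\omega^\sharp$ for some
$\omega^\sharp\in V$. As squares have zero differential modulo $2$, we have
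$(a\varphi_i)^*\tilde\omega-(\Phi a)^*\tilde\omega=2\,dh_i(\omega)$. This is the second
identity, and applying $\Car$ to it gives the third.
\end{proof}

Let $x\in k(X)$ have polar divisor $A$ of degree $d$, and assume that $\dim L(A)=2$. Put
\[ T=H^0(X,\Omega(-A)),\qquad U=H^0(X,\Omega(-2A)),\qquad
\tau=\dim T=g+1-d,\qquad u=\dim U. \]
A product of vector spaces will mean the span of the products of their elements.

\begin{lemma}\label{pencil}
If $\Jcan$ is a Jacobian modulo $4$, then there is a subspace $M\subset L(2A)$, containing
$1$, such that
\[ \dim M\geq\tau-u+2\qquad\text{and}\qquad\dim MU\leq 2\tau-u. \]
In particular
\begin{equation}\label{ineq}
2u\geq 2g+2-3d,
\end{equation}
and if equality holds in \eqref{ineq} then $M=L(2A)$ has dimension $d/2+2$.
\end{lemma}

\begin{proof}
For $t\in T$ both $t$ and $xt$ lie in $V$. By \eqref{hrel} the function
\[ m_t=h_i(xt)-x^2h_i(t) \]
does not depend on $i$. So $m_t\in L(2A)$, and \eqref{hrel} also gives
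$dm_t=x^2t^\sharp-(xt)^\sharp$. Let $M$ be spanned by $1$, $x^2$ and all $m_t$. If
$m_t\in k+kx^2$, then $dm_t=0$, so $x^2t^\sharp$ is regular. This means that
$t^\sharp\in U$, whence $t\in\Car(U)$. The semilinear map $T\to M/(k+kx^2)$ therefore has a
kernel of dimension at most $u$, which proves the bound on $\dim M$. The last assertions
follow from $\dim L(2A)=2d+1-g+u$.

It remains to bound $\dim MU$. Fix $\alpha\in U$. On $X_i\cap X_j$ the map
$\omega\mapsto\Car(\xi_{ij}(\omega^2)\alpha)$ is $\mathcal O$-linear from $\Omega$ to
$\Omega(-A)$. So it is multiplication by a section $c_{ij}$ of $\mathcal O(-A)$, and these
sections form a cocycle. For $\omega\in V$ we have
\[ c_{ij}\,\omega=\Car(h_i(\omega)\alpha)-\Car(h_j(\omega)\alpha), \]
which is a coboundary with values in $\Omega(-A)$. Hence, under Serre duality, the class of
$(c_{ij})$ in $H^1(X,\mathcal O(-A))$ annihilates $V+xV$. This space has dimension
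$2g-\tau=g-1+d$, so it is all of $H^0(X,\Omega(A))$. We conclude that $c_{ij}=c_i-c_j$ for
sections $c_i$ of $\mathcal O(-A)$ over $X_i$. Then
\[ \beta(\omega)=\Car(h_i(\omega)\alpha)-c_i\,\omega \]
is independent of $i$ and lies in $T$, and
\[ \Car(m_t\alpha)=\beta(xt)-x\beta(t)\in T+xT. \]
Also $\Car(\alpha)\in T$ and $\Car(x^2\alpha)\in xT$. Thus $\Car$ maps $MU\subset V$
injectively into $T+xT$, which has dimension $2\tau-u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{general}]
If $d=3$ and $\dim L(2A)=3$, then $u=g-4$ and \eqref{ineq} fails. This applies to trigonal
curves of genus $g\geq 5$, by Clifford's theorem, and to curves of bidegree $(3,3)$ on
$\PP^1\times\PP^1$. There are ordinary curves of this kind in every genus $g\geq 4$. Indeed,
on the Hirzebruch surface of index $n\in\{0,1\}$, take the union of $m\geq 1$ general fibers
and three general sections of self-intersection $n$. This is a nodal curve of arithmetic
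genus $2m-2+3n$ with rational components, so Frobenius is bijective on its
$H^1(\mathcal O)$. The same then holds for a general member of its linear system, which is
smooth.

By Lemma~\ref{descent} and the irreducibility of $\mathcal M_g$, it now suffices to check
that being a Jacobian modulo $4$ is a closed condition on ordinary non-hyperelliptic curves.
The $2$-adic completion of the ordinary locus of $\mathcal A_g$, with level $3$ structure,
carries a Frobenius lift $\varphi$, given by dividing by the connected part of the
$2$-torsion. At a canonical lift $s$, the value $(\varphi^*f)(s)$ is the Frobenius conjugate
of $f(s)$. Let $f$ run through local equations of the Torelli locus. If $f(s)\in 2W$, then
$f(s)\in 4W$ if and only if the regular function $(\varphi^*f-f^2)/2$ vanishes at the
reduction of $s$. This is a closed condition.
\end{proof}

\section{Proof of the result modulo $4$}\label{secmod4}

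We will show that the two bounds of Lemma~\ref{pencil} are incompatible for a pencil of
minimal degree. Following Castelnuovo, we estimate $\dim MU$ by restricting to a hyperplane
section. The general position theorem can fail in characteristic $2$, so in its place we use
the linear version of Kneser's theorem due to Hou, Leung and Xiang \cite{HLX}; see also
\cite[Thm.~2]{BSZ}.

\begin{theorem}[Hou--Leung--Xiang]\label{kneser}
Let $\kappa'/\kappa$ be a finite separable field extension and let
$S_1,S_2\subset\kappa'$ be non-zero $\kappa$-subspaces. Then either
$\dim S_1S_2\geq\dim S_1+\dim S_2-1$, or $S_1S_2$ is stable under multiplication by a field
$H$ with $\kappa\subsetneq H\subset\kappa'$.
\end{theorem}

\noindent We also use that, in any characteristic, a curve of genus $g$ has gonality at most
$(g+3)/2$; see \cite{KL}.

\begin{proof}[Proof of Theorem~\ref{mod4}]
Let $x$ be a function of minimal degree $d=\gon(X)$. Then $\dim L(A)=2$, and we keep the
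notation of Lemma~\ref{pencil}. Let $K$ be a canonical divisor.

We first show that $u\geq 3$. By \eqref{ineq} we have $2u\geq(g-5)/2\geq 3$. So $|K-2A|$
contains a pencil, and therefore $2g-2-2d\geq d$. Equality would force $g\equiv 1\bmod 3$ and
$g\leq 13$, which we have excluded. Hence $2g+2-3d\geq 5$, and $u\geq 3$.

Let $B$ be the moving part of $|K-2A|$. Let $Y$ be the normalization of the image of the
associated map $X\to\PP^{u-1}$, and let $e$ be the degree of $\psi\colon X\to Y$. Subtracting
$u-2$ points from the hyperplane series of $Y$ leaves a pencil, so
$\gon(Y)\leq(\deg B)/e-(u-2)$. Since $d\leq e\gon(Y)$, this and \eqref{ineq} give
\begin{equation}\label{chain}
d+e(u-2)\leq\deg B\leq 2g-2-2d\leq d+2(u-2).
\end{equation}
Thus $\deg B>d$ and $e\leq 2$. If $e=2$, then all these inequalities are equalities, so that
\begin{equation}\label{e2}
\gon(Y)=d/2,\qquad M=L(2A),\qquad\dim M=d/2+2.
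\end{equation}
In particular $\psi$ is always separable, because a Frobenius twist of $X$ has gonality $d$.

Let $\alpha_1,\dots,\alpha_u$ be a basis of $U$, let $\kappa=k(t_1,\dots,t_u)$, and put
$\alpha=\sum t_j\alpha_j$. Let $\Gamma\subset X\otimes\kappa$ be the corresponding generic
member of $|B|$. The variety of pairs $(t,P)$ such that $\sum t_j\alpha_j$, as a section of
$\mathcal O(B)$, vanishes at $P$ is a vector bundle over $X$. So $\Gamma=\Spec\kappa'$ for a
field $\kappa'$ containing $k(X)$. This field is separable over $\kappa$, since $\psi$ is
separable and a general hyperplane meets its image transversally.

Let $S_1,S_2\subset\kappa'$ be the $\kappa$-spans of $M$ and of $U/\alpha_1$. Then
$\dim S_2=u-1$. Moreover $\deg(2A-B)<d$, so that
\[ \dim S_1\geq\dim M-\dim L(2A-B)\geq\dim M-1. \]
The map $MU\otimes\kappa\to S_1S_2\colon\eta\mapsto(\eta/\alpha_1)|_\Gamma$ is onto, and its
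kernel contains $(M\otimes\kappa)\alpha$. So the first alternative of Theorem~\ref{kneser}
would give
\[ \dim MU\geq\dim M+\dim S_1S_2\geq 2\dim M+u-3\geq 2\tau-u+1, \]
contradicting Lemma~\ref{pencil}. Hence $S_1S_2$ is stable under a field $H\neq\kappa$.

View $\kappa'\otimes\overline\kappa$ as the algebra of functions on the finite set
$\Gamma(\overline\kappa)$. The subalgebra $H\otimes\overline\kappa$ consists of the functions
that are constant on the blocks of a Galois-invariant partition, with at least two blocks.
The ordered pairs $(P,Q)$ in $\Gamma(\overline\kappa)$ with $\psi(P)\neq\psi(Q)$ form a single
Galois orbit, because the corresponding variety of triples $(t,P,Q)$ is a vector bundle over
an open subset of $X\times X$. If one such pair lay in a block, then all of them would, and
there would be only one block. So every block lies in a fiber of $\psi$.

For $\eta\in MU$ the differential $(\alpha_1/\alpha)\eta$ has poles only along $\Gamma$. By
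the residue theorem, every $s\in S_1S_2\otimes\overline\kappa$ satisfies
\[ \sum_{P\in\Gamma(\overline\kappa)}r_P\,s(P)=0,\qquad\text{where }
r_P=\operatorname{res}_P\bigl((\alpha_1/\alpha)\,\alpha_1\bigr)\neq 0. \]
Apply this to the product of an element $m\in M$ with the characteristic function of a block.
Taking $m=1$, we see that no block is a single point. So $e=2$, and each block is a fiber
$\{P,P'\}$ of $\psi$ with $r_P+r_{P'}=0$. For arbitrary $m$ we then get $m(P)=m(P')$. Since
$P$ lies over the generic point of $X$, this shows that $M\subset k(Y)$.

By \eqref{e2} it follows that $x\in k(Y)$, and that twice its polar divisor on $Y$ has degree
$d$ and at least $d/2+2$ independent sections. By Clifford's theorem this divisor is
non-special, so the genus of $Y$ satisfies $g_Y\leq d/2-1$. Finally
\[ d/2=\gon(Y)\leq(g_Y+3)/2\leq d/4+1. \]
Hence $d\leq 4$ and $g_Y\leq 1$, so $X$ is hyperelliptic or bielliptic.
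\end{proof}

\section{Connections with the $2$-torsion subgroup}\label{sectorsion}

Let $\cJ$ be the Jacobian of a lift to $W$ of an ordinary curve $X$, and let
$T_2=\varprojlim J(k)[2^n]$. We recall the following from \cite[\S2]{Katz}. The Weil pairing
identifies the kernel of $\cJ(W)\to J(k)$ with $\Hom(T_2,1+2W)$. The lift $\cJ$ is classified
by its Serre--Tate parameter, the symmetric bilinear map
\[ q\colon T_2\times T_2\to 1+2W,\qquad
q(\gamma,\cdot)=\lim_{n\to\infty}2^n\tilde\gamma_n, \]
where $\tilde\gamma_n\in\cJ(W)$ is any lift of the component $\gamma_n\in J(k)[2^n]$ of
$\gamma$. We have $\cJ\cong\Jcan$ modulo $2^m$, as deformations, if and only if
$q\equiv 1\bmod 2^m$. Moreover $\Jcan[2]=\mu_2^g\times(\ZZ/2)^g$, so all its points are
$F$-rational.

For $P\in\cJ(F)$ and $Q\in\cJ(F)[2]$, pairing the Kummer class of $P$ in $H^1(F,\cJ[2])$
with $Q$ gives an element
\[ \langle P,Q\rangle\in H^1(F,\mu_2)=F^\times/F^{\times 2}. \]
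If $P$ and $Q$ are represented by $F$-rational divisors $D_P$ and $D_Q$ with disjoint
supports, and $\divi f=2D_Q$ with $f$ defined over $F$, then $\langle P,Q\rangle=f(D_P)$; see
\cite[\S2]{Schaefer}.

Write $[a]$ for the Teichm\"uller lift of $a\in k$, and put $\wp(a)=a^2+a$. Define a
homomorphism
\[ \delta\colon F^\times/F^{\times 2}\to k,\qquad 2^m[a](1+2w)\mapsto w\bmod 2. \]
If $\lambda\in W$ has residue $a\neq 0,1$, then the congruence
$[a]+1\equiv[a+1]+2[\sqrt a]\bmod 4$ gives
\begin{equation}\label{delta}
\delta(\lambda-1)=\frac{\sqrt a+1+a\,\delta(\lambda)}{a+1}.
\end{equation}

\begin{lemma}\label{kummer}
Let $\gamma,\gamma'\in T_2$, and suppose that $P,Q\in\cJ(F)[2]$ reduce to $\gamma_1$ and
$\gamma_1'$. Then
\[ q(\gamma,\gamma')\equiv 1+4\,\wp(\delta\langle P,Q\rangle)\pmod 8. \]
\end{lemma}

\begin{proof}
The point $\chi=2\tilde\gamma_2-P$ reduces to zero, so we may view it as a homomorphism
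$T_2\to 1+2W$. Its square is $4\tilde\gamma_2$. For $n\geq 2$ the point
$2^{n-2}\tilde\gamma_n$ is another lift of $\gamma_2$, so $2^n\tilde\gamma_n$ and
$4\tilde\gamma_2$ differ by a fourth power. Since $(1+2W)^4\subset 1+8W$, we get
$q(\gamma,\gamma')\equiv\chi(\gamma')^2\bmod 8$.

On the other hand $\langle P,Q\rangle=\langle\chi,Q\rangle$. One halves $\chi$ by extracting
square roots of its values, and the Weil pairing with $Q$ is evaluation at $\gamma'$. So
$\langle\chi,Q\rangle$ is the class of $\chi(\gamma')$. Now use $(1+2w)^2=1+4(w^2+w)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torsion}]
Let $\cJ$ be the Jacobian of the smooth model of $C$. Taking closures of subgroups of
$\cJ(F)[2]$, we see that $\cJ[2]$ is a successive extension of finite flat group schemes of
order $2$. Over $W$ these are $\ZZ/2$ or $\mu_2$ by \cite{TO}, so the reduction is ordinary.
Every point of $J(k)[2]$ lifts to $\cJ(F)[2]$, so $q\equiv 1\bmod 4$ by Lemma~\ref{kummer}.
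Now apply Theorem~\ref{mod4}.
\end{proof}

\section{Hyperelliptic and bielliptic curves}\label{secdouble}

In this section we deal with the curves left over by Theorem~\ref{mod4}, and then finish the
proofs of the results in the introduction.

\begin{theorem}\label{biell}
If $X/k$ is ordinary and bielliptic of genus $g\geq 10$, then $\Jcan$ is not a Jacobian.
\end{theorem}

\begin{theorem}\label{hyp}
If $X/k$ is ordinary and hyperelliptic of genus $g\geq 5$, then the singular locus of the
theta divisor of $\Jcan\otimes\overline F$ has dimension less than $g-4$. In particular
$\Jcan$ is not a Jacobian.
\end{theorem}

\noindent The last assertion uses that for a Jacobian this dimension is at least $g-4$; see
\cite{AM}.

\begin{proof}[Proof of Theorem~\ref{biell}]
Suppose that $\Jcan$ is a Jacobian. By the Castelnuovo--Severi inequality $X$ is not
hyperelliptic. So Lemma~\ref{descent} gives a lift $\cX/W$ with Jacobian $\Jcan$, together
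with a lift $\iota$ of the bielliptic involution. The quotient $\pi\colon\cX\to\cE$ is a lift
of the double cover $X\to E$, where $E$ is an ordinary curve of genus $1$. (At a fixed point,
the invariants of $W[[t]]$ are $W[[t\,\iota(t)]]$.) By the Deuring--Shafarevich formula,
$X\to E$ has $g-1$ branch points. Each is the reduction of one of the $2g-2$ branch points of
the generic fiber, because the fixed scheme of $\iota$ is a relative Cartier divisor. For a
branch point $b\in\cE(\overline F)$, let $\tilde b$ be the point above it.

Let $b\neq b'$ be branch points and let $D\in\cE(\overline F)$ satisfy $2D\sim b+b'$. We claim
that $b$, $b'$ and $D$ are $F$-rational. The class of
\begin{equation}\label{twotors}
\tilde b+\tilde b'-\pi^*D
\end{equation}
is $2$-torsion, hence rational. A function with $\iota$-invariant divisor is invariant or
anti-invariant, so its orders at the ramification points are all even or all odd. Apply this
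to the difference of \eqref{twotors} and one of its Galois conjugates. As $2g-2>4$, the
function is invariant, so $\{b,b'\}$ and $D$ are Galois-stable. Varying $b'$ proves the claim.

Fix branch points $b_1,b_2$ with distinct reductions. Let $x\colon\cE\to\PP^1_W$ be a map of
degree $2$ with polar divisor $b_1+b_2$. Since $E$ is ordinary, there are points $D_0,D_1$
with distinct reductions such that $2D_0\sim 2D_1\sim b_1+b_2$. These three fibers of $x$
remain distinct modulo $2$, so we may assume that $x(D_0)=0$ and $x(D_1)=1$.

Let $b$ be a branch point whose reduction differs from those of $b_1,b_2,D_0,D_1$. Then
$\lambda=x(b)$ lies in $W$ and has residue $a\neq 0,1$. By the claim, $b-b_1$ is divisible by
$2$ in $\Pic^0(\cE)(F)$. The function $(x-1)/x$ has divisor $2(D_1-D_0)$ and value $1$ at
$b_1$. So $(\lambda-1)/\lambda$ represents $\langle b-b_1,D_1-D_0\rangle$, and is a square.
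Thus $\delta(\lambda-1)=\delta(\lambda)$, and \eqref{delta} becomes
\[ \delta(\lambda)=\sqrt a+1. \]
Let $b'$ be a second such branch point, with $\lambda'=x(b')$ of residue $a'$. Let $P$ be the
class of \eqref{twotors}, and let $Q$ be the class of
$\pi^*D_0-\tilde b_1-\tilde b_2=\frac12\divi(x\circ\pi)$. After replacing $D$ by an equivalent
$F$-rational divisor that avoids the zeros and poles of $x$, we find
$\langle P,Q\rangle=\lambda\lambda'$. Since $q=1$, Lemma~\ref{kummer} gives
$\delta(\lambda)+\delta(\lambda')\in\FF_2$, that is, $a+a'\in\FF_2$.

So there are at most two possible values of $a$, and at most four possible reductions of $b$.
Counting the four excluded points, we obtain $g-1\leq 8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
We compare $\Jcan$ with the Jacobian of an explicit hyperelliptic lift.

\subsubsection*{The Serre--Tate parameter of a hyperelliptic lift.}
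Since $X$ is ordinary, it has an equation
\[ y^2+y=\sum_{i=1}^{g+1}\frac{c_i}{x-a_i} \]
with $a_i,c_i\in k^\times$ and the $a_i$ distinct. Let $\cH/W$ be the lift obtained by
replacing $a_i,c_i$ with $[a_i],[c_i]$. Its generic fiber is
$(2y+1)^2=1+4\sum[c_i]/(x-[a_i])$. By Hensel's lemma the right-hand side has a zero
$a_i'\in[a_i]+4W$ for each $i$. So the Weierstrass points $P_i$ and $P_i'$ above $[a_i]$ and
$a_i'$ are $F$-rational, and hence so is the $2$-torsion of $\Jac(\cH)$. By
Lemma~\ref{kummer}, the Serre--Tate parameter $q$ of $\Jac(\cH)$ is $1$ modulo $4$.

For $\gamma\in T_2$ put $\omega_\gamma=df/f\in V$, where $\frac12\divi f$ represents
$\gamma_1$. This identifies $T_2\otimes k$ with $V$. So there is a symmetric bilinear form
$\Lambda$ on $V$ with
\[ q(\gamma,\gamma')\equiv 1+4\Lambda(\omega_\gamma,\omega_{\gamma'})\pmod 8. \]
We identify a vector $r\in k^{g+1}$ of sum zero with $\sum r_i\,dx/(x-a_i)\in V$. Applying
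Lemma~\ref{kummer} to $P_i-P_j$ and $P_l'-P_m'$, with $f=(x-a_l')/(x-a_m')$, gives
\[ \Lambda(r,s)=\sum_{i,l}\Lambda_{il}\,r_is_l,\qquad
\Lambda_{il}=\wp\bigl(\delta([a_i]-a_l')\bigr). \]
For $i\neq l$ we may replace $a_l'$ by $[a_l]$. Then \eqref{delta} shows that
$\delta([a_i]-[a_l])=\sqrt{a_l}/(\sqrt{a_i}+\sqrt{a_l})$, and therefore
$\Lambda_{il}=\sqrt{a_ia_l}/(a_i+a_l)$.

Let $A$ be the polar divisor of $x$ and put $\mu_j(r)=\sum r_i(\sqrt{a_i})^j$. The space
$U=H^0(X,\Omega(-2A))$ is given by $\mu_0=\mu_2=\mu_4=0$, and multiplication by $x^2$ sends
$r\in U$ to $(a_i^2r_i)_i$. Consider the quadratic form
\[ \Psi(\omega)=\Lambda(\omega,x^2\omega)+\Lambda(x\omega,x\omega) \]
on $U$. Its polar form is
\[ \Pi(r,s)=\sum_{i,l}\Lambda_{il}(a_i+a_l)^2r_is_l=\mu_3(r)\mu_1(s)+\mu_1(r)\mu_3(s). \]
By Vandermonde, $\mu_0,\dots,\mu_4$ are independent on any five coordinates. As $g\geq 5$, we
conclude that
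\begin{equation}\label{nonzero}
\text{for each $i$, the form $\Pi$ is non-zero on the hyperplane $r_i=0$ of $U$.}
\end{equation}

\subsubsection*{A local equation of the theta divisor.}
Let $R$ be the universal deformation ring of the principally polarized $J$. Identify
$\Jac(\cH)$ with $\Pic^{g-1}(\cH)$, and extend its natural theta divisor to a theta divisor
$\Theta$ on the universal abelian scheme over $R$. Subscripts $h$ and $c$ will denote
specialization to $\Jac(\cH)$ and to $\Jcan$. These two specializations agree modulo $4$.

We use the Riemann--Kempf singularity theorem, which holds in all characteristics
\cite{Kempf}. The singular points of $\Theta\otimes k$ are the classes $A+D$ with
$D\in X^{(g-3)}$. Let $X^\circ\subset X^{(g-3)}$ be the open set of divisors that contain no
fiber of $x$. The classes $A+D$ with $D\notin X^\circ$ form a set of dimension $g-5$. For
$D\in X^\circ$ we have $\dim L(D)=1$ and $\dim L(A+D)=2$. Let $\omega_D\in U$ have divisor
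$2A+x^*x_*D$. Then the tangent cone at $A+D$ is
\begin{equation}\label{cone}
\omega_D\cdot x^2\omega_D-(x\omega_D)^2\in\Sym^2V.
\end{equation}
The same description holds on the generic fiber of $\cH$.

Fix $D\in X^\circ$ and work in the completion at $A+D$. The map
$\cH^{(g-3)}\to\Pic^{g-1}(\cH)$ is unramified at $D$, so it defines a smooth formal subscheme
$\Sigma$ of $\Jac(\cH)$. Choose coordinates $v_0,v_1,v_2,z=(z_1,\dots,z_{g-3})$ over $R$ such
that $\Sigma$ is given by $v=0$ in $\Jac(\cH)$, and such that $dv_j=x^j\omega_D$ at the closed
point. Let $\theta\in R[[v,z]]$ be an equation of $\Theta$. Then
$\theta_h\in(v_0,v_1,v_2)^2$, and the quadratic term at the closed point is a non-zero
multiple of $v_0v_2-v_1^2$.

The equations $\partial\theta/\partial v_0=\partial\theta/\partial v_2=0$ therefore have a
unique solution for $v_0,v_2$ as power series in $w=v_1$ and $z$. Substituting it in $\theta$
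gives $G\in R[[w,z]]$. The relative singular schemes of $\theta=0$ and $G=0$ coincide. Over
$\Jac(\cH)$ the solution is divisible by $w$, so $G_h$ is $w^2$ times a unit. By Weierstrass
preparation,
\begin{equation}\label{prep}
G_c=\varepsilon\cdot(w^2+4f_1w+4f_0),\qquad f_0,f_1\in W[[z]],
\end{equation}
where $\varepsilon$ is a unit congruent to $G_h/w^2$ modulo $4$.

Let $\omega_z\in U\otimes k[[z]]$ be the differential attached to the moving point of
$\Sigma\otimes k$. We claim that
\begin{equation}\label{f0}
f_0\equiv\Psi(\omega_z)/\ell(z)^2\pmod 2
\end{equation}
for some unit $\ell\in k[[z]]$. By \eqref{cone}, the quadratic term of $\theta$ along
$\Sigma\otimes k$ is
\[ Q_z=b(z)\bigl(\omega_z\cdot x^2\omega_z+(x\omega_z)^2\bigr) \]
for a unit $b$. Modulo $2$ we have $\varepsilon(0,z)=Q_z(\nu)$, where $\nu$ is the velocity
at $w=0$ of $w\mapsto(v_0(w,z),w,v_2(w,z),z)$. For the polar form of $Q_z$, the vector $\nu$
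is orthogonal to $\partial/\partial v_0$, $\partial/\partial v_2$ and all
$\partial/\partial z_j$. In characteristic $2$ it is also orthogonal to itself, so it lies in
the radical. Thus $\omega_z$ and $x^2\omega_z$ vanish on $\nu$, and
\[ \varepsilon(0,z)\equiv b(z)\ell(z)^2\pmod 2,\qquad\text{where }\ell=(x\omega_z)(\nu). \]

Next, over $\Jcan$ the series $v_0(0,z)$ and $v_2(0,z)$ are divisible by $4$, and
$\theta_c\in(v)^2+(4)$. So $G_c(0,z)\equiv\theta_c(0,z)\bmod 16$. The Kodaira--Spencer map
identifies tangent vectors of $\Spec R$ over $W$ with symmetric bilinear forms on invariant
differentials. By \cite[Thm.~3.7.1]{Katz}, the form attached to a tangent vector $\partial$ at
the closed point is $(\omega_\gamma,\omega_{\gamma'})\mapsto\partial\log q(\gamma,\gamma')$.
So modulo $8$ our two specializations differ by $4$ times the tangent vector $\Lambda$.

At a singular point of a fiber of $\Theta$, the heat equation says that the derivative of
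$\theta$ along a tangent vector of the base is the value of the associated bilinear form on
the quadratic term of $\theta$; compare \cite{Welters}. This is an identity in $W[[z]]$ along
$\Sigma$, so it suffices to check it over the complex numbers. There it is immediate from the
expansion $\sum_n\exp(\frac12n^t\mathsf Tn+n^t\mathsf z)$, for which the Kodaira--Spencer form
is $(d\mathsf z_i,d\mathsf z_j)\mapsto d\mathsf T_{ij}$. Since $\theta_h(0,z)=0$, we obtain
\[ 4\varepsilon(0,z)f_0\equiv\theta_c(0,z)\equiv 4\Lambda(Q_z)=4b(z)\Psi(\omega_z)\pmod 8, \]
which proves \eqref{f0}.

\subsubsection*{The singular points that lift.}
Suppose that the singular locus of $\Theta_c\otimes F$ has dimension at least $g-4$. Its
closure $\mathcal Z$ in $\Jcan$ is proper and flat over $W$. So there is an irreducible
$Z\subset X^\circ$ of dimension $g-4$ with $A+Z\subset\mathcal Z$. Take $D\in Z$. The partial
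derivatives of the polynomial in \eqref{prep} vanish in the completed local ring of
$\mathcal Z$ at $A+D$. This ring has no $2$-torsion, so in it we have
\[ w=-2f_1,\qquad
\frac{\partial f_0}{\partial z_j}=-w\frac{\partial f_1}{\partial z_j}
=2f_1\frac{\partial f_1}{\partial z_j}. \]
Hence $df_0$ vanishes at the closed point. Because $\ell^2$ has zero derivative, \eqref{f0}
now gives
\[ \Pi\bigl(\omega_D,\tfrac{\partial\omega_z}{\partial z_j}\big|_{z=0}\bigr)=0
\qquad\text{for all $j$.} \]

Consider the quasi-finite map
$\rho\colon X^\circ\to(\PP^1)^{(g-3)}=\PP(U)\colon D\mapsto\omega_D$. It is \'etale at the
divisors that contain no Weierstrass point. If the general member of $Z$ is of this kind, then
the radical of $\Pi$ contains a hypersurface of $\PP(U)$. An alternating form whose radical
has codimension at most $1$ is zero, which contradicts \eqref{nonzero}. Otherwise $Z$ is dense
in the set of divisors containing the Weierstrass point above some $a_i$. Then $\rho$ maps $Z$
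dominantly and separably to the hyperplane $r_i=0$. So $\Pi$ vanishes on this hyperplane, again
contradicting \eqref{nonzero}.
\end{proof}

\begin{remark}\label{hypremark}
The first part of the proof shows that $\Jcan\cong\Jac(\cH)$ modulo $4$, for every ordinary
hyperelliptic curve. So no argument modulo $4$ can prove Theorem~\ref{main}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Jcan$ is a Jacobian. By Theorem~\ref{hyp} the curve $X$ is not hyperelliptic.
By Lemma~\ref{descent} and Theorem~\ref{mod4} it is then bielliptic, which contradicts
Theorem~\ref{biell}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cm}]
Take $k=\overline\FF_2$ and embed $\overline\QQ$ in $\overline F$ according to the given
place. Having complex multiplication, $\mathcal A$ acquires good reduction over a finite
extension of $F$. Its $2$-divisible group is a product of groups $\mathcal G_{\mathfrak p}$,
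indexed by the primes $\mathfrak p$ of $N$ above $2$. The Tate module of
$\mathcal G_{\mathfrak p}$ is free of rank one over $\mathcal O_{N,\mathfrak p}$, and this
ring preserves the connected part. So each $\mathcal G_{\mathfrak p}$ is connected or \'etale.
If $2$ splits completely, then these groups have height one and the reduction is ordinary.
Under either hypothesis, therefore, the reduction is ordinary and the connected--\'etale
sequence splits. This means that $\mathcal A$ is the canonical lift of its reduction.

Suppose that $\mathcal A\cong\Jac(C)$, and give $\mathcal A$ the resulting polarization. The
stable reduction $X$ of $C$ is of compact type. If it were singular, then its Jacobian would
be a product of principally polarized abelian varieties. The same would hold for the canonical
lift $\Jac(C)$, which is impossible. So $X$ is a smooth ordinary curve for which $\Jcan$ is a
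Jacobian, contradicting Theorem~\ref{main}.
\end{proof}

\end{document}
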